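\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HS}{\mathcal H}
\newcommand{\PC}{\mathcal P}
\newcommand{\MC}{\mathcal M}
\newcommand{\LC}{\mathcal L}
\newcommand{\Nats}{\mathbb N}
\newcommand{\DS}{\mathrm{DS}}

\title{Side Information Cannot Replace Examples:\\
Optimal Sample Compression for Partial, Multiclass, and List Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many examples a sample compression scheme must retain in three settings that extend binary classification: partial concept classes, multiclass learning, and list learning. In each of them, the sum of the number of examples and the number of bits of side information is known to be unbounded. The known proofs leave two questions open:
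(i)~Can the examples be traded for bits, so that a bounded number of examples suffices?
(ii)~What is the optimal number of examples, as a function of the dimension $d$ and the sample size $m$?

We show that the answer to (i) is negative, and that the answer to (ii) is $\Theta(d\log(m/d))$ in all three settings. The lower bound holds for \emph{every} finite amount of side information, while boosting attains it with none. For classes of DS dimension one and long enough lists, the optimal number of examples is exactly the largest domination number of a tournament on $m$ vertices.

We also consider schemes with public randomness. For partial binary classes, bits then do help, and we find the rate of exchange: with $b$ bits, the optimal number of examples is $\Theta(d\log(m/b))$ throughout the range $d\log^2(m/d)\le b\le cm$. Our lower bounds are elementary and do not use the Alon--Saks--Seymour problem, on which the earlier ones rest.
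\end{abstract}

\section{Introduction}

A sample compression scheme encodes a realizable sample by a few of its examples and some side information from a finite alphabet. From this message, a fixed map reconstructs a predictor that is correct on the whole sample. The notion is due to Littlestone and Warmuth \cite{LW86}. They showed that a scheme with $k$ examples and $b$ bits learns from $m$ examples with error $O((k\log m+b)/m)$, and they asked whether every learnable class can be compressed.

For total binary classes of VC dimension $d$, boosting retains $O(d\log m)$ examples \cite{Fre95}. The dependence on $m$ can be removed. Moran and Yehudayoff \cite{MY16} gave schemes of size $2^{O(d)}$, and Cai et al.\ \cite{Cai26} recently gave schemes with $O(d^2\log^2 d)$ examples and $O(d\log^2 d)$ bits.

Boosting applies far beyond binary classification \cite{DMY16}, but the bounded schemes do not. Alon, Hanneke, Holzman, and Moran proved the following result.

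\begin{theorem}[\cite{AHHM21}]\label{thm:ahhm}
There is a partial concept class of VC dimension $1$ for which every compression scheme for samples of size $m$ has $k+b=\Omega\big((\log m)^{1-o(1)}\big)$.
\end{theorem}

Pabbaraju \cite{Pab24} transferred this bound to a multiclass class of DS dimension $1$. Hanneke, Moran, and Waknine \cite{HMW24} showed that list learnable classes need not have list compression schemes of bounded size, even with three labels.

These results share a limitation. They come from a counting argument: on a domain of $m$ points, a scheme can output only $2^{O(k\log m+b)}$ predictors, and too few predictors cannot cover the class. However, every partial class of VC dimension $d$ on $m$ points \emph{is} covered by $2^{O(d\log^2 m)}$ total functions \cite{AHHM21}. So this argument says nothing about $k$ once $b$ exceeds a multiple of $d\log^2 m$. (Appendix~\ref{apx:known} gives more detail.)

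In particular, the known bounds allow every learnable class to be compressed to a \emph{bounded number of examples} and polylogarithmically many bits. Such a scheme would generalize at a nearly optimal rate. This paper addresses the resulting question: how many examples must be retained, when side information is not the bottleneck?

\subsection{Contributions}

We show that no finite amount of side information improves on boosting by more than a constant factor in the worst case.

\begin{enumerate}[leftmargin=1.5em]
\item For partial classes of VC dimension $d$, we prove that the optimal number of examples is $\Theta(d\log(m/d))$. The side information may come from any finite alphabet, which may depend on the class and on $m$. We also obtain tight bounds for approximate compression and for classes of bounded Littlestone dimension.

\item For multiclass classes of DS dimension $d$, we prove the same bound. Here it holds even for randomized schemes that output lists of any finite length. For $d=1$ and lists of length at least $\log_2(m+1)$, we identify the optimum exactly.

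\item For every $q\ge3$, we construct a $2$-list learnable class with $q$ labels that needs $\Theta(d\log(m/d))$ examples, even if the reconstruction has to exclude only one label at each point. This gives the optimal rate in the impossibility theorems of \cite{HMW24}, with the smallest possible number of labels.

\item For partial binary classes and randomized schemes with $b$ bits, we determine the trade-off between examples and bits up to constant factors.
\end{enumerate}

All the lower bounds come from one construction. A concept assigns a number to each vertex of a digraph. An instance sits at a vertex and contains the numbers of the out-neighbours of that vertex. Two examples at adjacent vertices can never vary independently, so the dimension is at most the \emph{independence number}. The retained examples say nothing about a vertex that they do not dominate, so their number is at least the \emph{domination number}. Tournaments have independence number one and can have logarithmic domination number.

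\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base $2$, and put $\Nats=\{0,1,\dots\}$ and $\Y_q=\{0,\dots,q-1\}$. A \emph{class} with instance space $\X$ and label space $\Y$ is a set $\HS$ of functions $\X\to\Y\cup\{\star\}$, where $\star$ means ``undefined''. It is \emph{total} if $\star$ never occurs. We say \emph{partial} to stress that $\star$ is allowed. A \emph{sample} is a finite nonempty set $S\subseteq\X\times\Y$ of examples. It is \emph{realizable} if some $h\in\HS$ has $h(x)=y$ for all $(x,y)\in S$.

A finite nonempty set $B\subseteq\Y^n$ is an \emph{$\ell$-pseudo-cube} if, for every $p\in B$ and every $i$, at least $\ell$ vectors of $B$ differ from $p$ in coordinate $i$ and nowhere else. We call these the neighbours of $p$ in direction $i$. The dimension $\DS_\ell(\HS)$ is the supremum of the $n$ for which some $x_1,\dots,x_n$ make
\[
\{(h(x_1),\dots,h(x_n)):h\in\HS\}\cap\Y^n
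\]
contain an $\ell$-pseudo-cube. We drop $\ell$ when $\ell=1$.

For total classes, $\DS$ is the Daniely--Shalev-Shwartz dimension \cite{DS14}, which characterizes learnability \cite{BCDMY22}, and $\DS_\ell$ characterizes $\ell$-list learnability \cite{CP23}. For $\Y=\{0,1\}$, the only pseudo-cube is the full cube. So $\DS$ is then the VC dimension of the partial class.

\subsection{Sample compression schemes}

An \emph{$\ell$-list predictor} assigns to each $x\in\X$ a set of at most $\ell$ labels. It \emph{errs} on $(x,y)$ if this set omits $y$.

\begin{definition}
An \emph{$\ell$-list reconstruction map} $\rho$ with side alphabet $\Sigma$ assigns an $\ell$-list predictor $\rho(T,\sigma)$ to each finite sequence $T$ of examples and each $\sigma\in\Sigma$. It is a \emph{scheme with $k$ examples for samples of size $m$} if the following holds. For every realizable $S$ with $|S|\le m$, there are a sequence $T$ of at most $k$ examples of $S$ and a symbol $\sigma\in\Sigma$ such that $\rho(T,\sigma)$ errs on no example of $S$.

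We write $k_\ell(\HS,m)$ for the least $k$ for which such a scheme exists with \emph{some} finite $\Sigma$, and we put $k(\HS,m)=k_1(\HS,m)$.
\end{definition}

The scheme uses $b$ bits if $|\Sigma|\le2^b$. In a \emph{randomized} scheme, $\Sigma$ is fixed and $\rho$ is random and known to both parties. For each realizable $S$ with $|S|\le m$, a suitable pair $(T,\sigma)$ must then exist with probability at least $1/2$.

The upper bounds that we match are known in substance. They start from weak learners. An \emph{$(n,\ell)$-weak learner} for $\HS$ is a map $A$ from sequences of $n$ examples to $\ell$-list predictors such that, for every distribution $P$ on a realizable sample,
\[
\Pr_{T\sim P^n,\ e\sim P}\big[A(T)\text{ errs on }e\big]\le\frac1{2\ell+2}.
\]

\begin{lemma}\label{lem:weak}
Let $d\ge1$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(\cite{HLW94,AHHM21})} A partial binary class of VC dimension at most $d$ has a $(4d,1)$-weak learner whose output depends only on the set of training examples.
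\item \emph{(\cite{Pab26a})} A total class with $\DS_\ell\le d$ has an $(n,\ell)$-weak learner with $n\le C_\ell\, d$, where $C_\ell$ depends only on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Boosting; cf.\ \cite{Fre95,MY16,DMY16}]\label{prop:boost}
Let $A$ be an $(n,\ell)$-weak learner for $\HS$, let $0<\eta<1$, and let $r=\lceil2(\ell+1)^2\ln(1/\eta)\rceil$. Every realizable $S$ admits $T_1,\dots,T_r\in S^n$ such that a fixed voting rule applied to $A(T_1),\dots,A(T_r)$ gives an $\ell$-list predictor with at most $\eta|S|$ errors on $S$.

Consequently, if $n\le C_\ell\,d$ and $m\ge2d$, then $k_\ell(\HS,m)=O_\ell(d\log(m/d))$, with no side information.
\end{proposition}

Appendix~\ref{apx:boost} proves Lemma~\ref{lem:weak}(a) and Proposition~\ref{prop:boost}. None of our lower bounds uses these two statements.

\subsection{Domination in digraphs}

Digraphs $G=(V,E)$ are finite and have no loops. Let $N(v)$ be the set of out-neighbours of $v$, and let $N[v]=N(v)\cup\{v\}$. A set or sequence $K$ of vertices \emph{dominates} $v$ if $v\in N[u]$ for some $u$ in $K$. We use three parameters:
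\begin{itemize}[leftmargin=1.5em,itemsep=0pt]
\item $\gamma(G)$ is the least size of a set that dominates every vertex;
\item $\alpha(G)$ is the largest size of a set that spans no arc;
\item $a(G)$ is the largest size of an \emph{acyclic} set, i.e., one that spans no directed cycle.
\end{itemize}
All three add up over disjoint unions.

Let $\tau(M)$ be the largest domination number of a tournament on $M$ vertices. Estimating $\tau$ is the classical problem of Erd\H os and Sch\"utte. The next lemma is standard, and we recall its proof in Appendix~\ref{apx:tour}.

\begin{lemma}[\cite{Erd63,EM64}]\label{lem:tour}
The function $\tau$ is nondecreasing, and $1\le\tau(M)\le\log(M+1)$. There is an $M_0$ such that, for all $M\ge M_0$, some tournament $D$ on $M$ vertices has
\[
\gamma(D)\ge\log M-2\log\log M\ge\tfrac12\log M
\qquad\text{and}\qquad a(D)\le3\log M .
\]
In particular, $\tau(M)=\Theta(\log 2M)$.
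\end{lemma}

We also need the product Ramsey theorem \cite[Sec.~5.1]{GRS90}. Let $V$ be finite and $r\le s$. Colour with finitely many colours all families $(A_v)_{v\in V}$ of $r$-element subsets of $\Nats$. Then there are $s$-element sets $B_v\subseteq\Nats$ such that all families with $A_v\subseteq B_v$ for every $v$ have the same colour.

\section{Optimal Compression of Partial Concept Classes}\label{sec:partial}

This section relates compression to domination in an arbitrary digraph. Specializing to unions of tournaments gives our first main result.

\begin{theorem}\label{thm:partial}
For every $d\ge1$, there is a partial binary class $\PC_d$ on a countable domain, with VC dimension at most $d$, such that for all $m\ge2d$,
\[
k(\PC_d,m)\ \ge\ d\,\tau\big(\lfloor m/2d\rfloor\big)\ =\ \Omega\big(d\log(m/d)\big).
\]
Conversely, every partial binary class $\HS$ of VC dimension at most $d$ has $k(\HS,m)=O(d\log(m/d))$, with no side information.
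\end{theorem}

By Lemma~\ref{lem:tour}, the lower bound is $(1-o(1))\,d\log(m/d)$ as $m/d\to\infty$.

\subsection{Classes defined by digraphs}

We define the classes for any number $q\ge2$ of labels, since Section~\ref{sec:multi} needs this generality.

\begin{definition}\label{def:class}
Let $G=(V,E)$ be a digraph. An \emph{instance at the vertex $v$} is a triple $(v,z,w)$, where $z\in\Nats^{N(v)}$ and $w=(w_0,\dots,w_{q-1})$ is a tuple of distinct natural numbers. For $t\in\Nats^V$, let
\[
h_t(v,z,w)=
\begin{cases}
j & \text{if } z=t|_{N(v)} \text{ and } t_v=w_j,\\
\star & \text{otherwise.}
\end{cases}
\]
Put $\PC_{G,q}=\{h_t:t\in\Nats^V\}$, with label space $\Y_q$.
\end{definition}

Two properties are immediate. Let $x$ be an instance at $v$ with $h_t(x)\ne\star$.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em,itemsep=0pt]
\item The example $(x,h_t(x))$ determines $t$ on $N[v]$.
\item The instance $x$ and the number $t_v$ determine $h_t(x)$.
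\end{enumerate}

\begin{lemma}\label{lem:dim}
$\DS(\PC_{G,q})\le\alpha(G)$.
\end{lemma}

\begin{proof}
Suppose that there is a pseudo-cube on instances $x_1,\dots,x_n$ at vertices $v_1,\dots,v_n$, with $n>\alpha(G)$. Two of these vertices coincide or are joined by an arc. So $v_j\in N[v_i]$ for some $i\ne j$.

Take two vectors of the pseudo-cube that differ exactly in coordinate $j$, and let $h_t$ and $h_{t'}$ realize them. These concepts give $x_i$ the same label, so $t_{v_j}=t'_{v_j}$ by (P1). Both are defined at $x_j$, so they agree there by (P2). This is a contradiction.
\end{proof}

The next theorem is the core of the paper. We say that a sequence of examples dominates $v$ if the vertices of its instances do.

\begin{theorem}\label{thm:core}
Let $\rho$ be a $(q-1)$-list reconstruction map for $\PC_{G,q}$ with a finite side alphabet $\Sigma$, and let $k\in\Nats$. There is a realizable sample $S$, with exactly $q$ examples at each vertex, that has the following property.

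For every sequence $T$ of at most $k$ examples of $S$, every $\sigma\in\Sigma$, and every vertex $v$ not dominated by $T$, the predictor $\rho(T,\sigma)$ errs on an example of $S$ at $v$.

In particular, $k_{q-1}(\PC_{G,q},\,q|V|)\ge\gamma(G)$.
\end{theorem}

The proof slides a window along a monochromatic set, as in the argument of Erd\H os and Hajnal for shift graphs \cite{EH68}.

\begin{proof}
\emph{The samples.} Consider families $A=(A_v)_{v\in V}$, where
\[
A_v=\{a_{v,0}<a_{v,1}<\dots<a_{v,2q-2}\}\subseteq\Nats .
\]
Let $t=t(A)$ be the vector of medians, $t_v=a_{v,q-1}$. For $v\in V$ and $j\in\Y_q$, define
\[
x_{v,j}(A)=\big(v,\ t|_{N(v)},\ (a_{v,q-1-j},\dots,a_{v,2q-2-j})\big),
\qquad e_{v,j}(A)=(x_{v,j}(A),j).
\]
Counting from $0$, entry $j$ of the tuple in $x_{v,j}(A)$ is $t_v$. Hence $h_t$ realizes the sample
\[
S(A)=\{e_{v,j}(A):v\in V,\ j\in\Y_q\}.
\]
Note that $e_{u,j}(A)$ depends only on the sets $A_{u'}$ with $u'\in N[u]$.

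\emph{The colouring.} For a sequence $I$ of elements of $V\times\Y_q$, let $e_I(A)$ be the corresponding sequence of examples. Define the colour of $A$ to be the set
\[
\big\{(I,\sigma,v,j)\ :\ |I|\le k,\ \ \rho(e_I(A),\sigma)\text{ errs on }e_{v,j}(A)\big\}.
\]
Since $\Sigma$ is finite, there are finitely many colours. The product Ramsey theorem gives sets
\[
B_v=\{b_{v,0}<\dots<b_{v,3q-3}\}
\]
such that all families with $A_v\subseteq B_v$ for every $v$ have the same colour. From now on, let $A_v=\{b_{v,0},\dots,b_{v,2q-2}\}$ for every $v$, and let $S=S(A)$.

\emph{The shift.} Fix $T=e_I(A)$ with $|I|\le k$, a symbol $\sigma$, and a vertex $v$ not dominated by $T$. For $j\in\Y_q$, obtain $A^j$ from $A$ by replacing $A_v$ with $\{b_{v,j},\dots,b_{v,j+2q-2}\}\subseteq B_v$.

Since $v\notin N[u]$ for every vertex $u$ in $I$, we have $e_I(A^j)=T$ for all $j$. Since $v\notin N(v)$, we also have
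\[
x_{v,j}(A^j)=\big(v,\ t(A)|_{N(v)},\ (b_{v,q-1},\dots,b_{v,2q-2})\big),
\]
which is the same instance for all $j$.

At this instance, the list of $\rho(T,\sigma)$ omits some $j\in\Y_q$. For that $j$, the tuple $(I,\sigma,v,j)$ belongs to the colour of $A^j$. It therefore belongs to the colour of $A$, which means that $\rho(T,\sigma)$ errs on $e_{v,j}(A)\in S$.

Finally, if $k<\gamma(G)$, then every $T$ leaves some vertex undominated. So no message is correct on $S$.
\end{proof}

To obtain one class for all sample sizes, we take a disjoint union. Let $G$ range over the countably many digraphs with vertex set $\{1,\dots,n\}$, $n\ge1$, and $\alpha(G)\le d$. Let $\PC_{d,q}$ be the union of the classes $\PC_{G,q}$, placed on disjoint instance spaces, with each concept undefined outside its own space.

The instances of a pseudo-cube must all lie in one of these spaces. So Lemma~\ref{lem:dim} gives
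\begin{equation}\label{eq:dim}
\DS(\PC_{d,q})\le d .
\end{equation}
Now let $m\ge qd$ and $M=\lfloor m/qd\rfloor$. Let $G$ consist of $d$ disjoint copies of a tournament on $M$ vertices with domination number $\tau(M)$. Then $\alpha(G)=d$, $\gamma(G)=d\,\tau(M)$, and $q|V|\le m$. Theorem~\ref{thm:core} gives
\begin{equation}\label{eq:lower}
k_{q-1}(\PC_{d,q},m)\ \ge\ d\,\tau\big(\lfloor m/qd\rfloor\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Take $\PC_d=\PC_{d,2}$ in \eqref{eq:dim} and \eqref{eq:lower}, and apply Lemma~\ref{lem:tour}. The converse follows from Lemma~\ref{lem:weak}(a) and Proposition~\ref{prop:boost}.
\end{proof}

\begin{remark}
By \cite{MY16}, a total binary class that realizes every sample of $\PC_1$ must have infinite VC dimension. Theorem~\ref{thm:partial} therefore gives a new proof of the result of \cite{AHHM21} that partial VC classes need not extend to total ones.
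\end{remark}

\subsection{Approximate compression and Littlestone dimension}

Theorem~\ref{thm:core} also settles two variants of the problem. Call a scheme \emph{$\epsilon$-approximate} if the reconstructed predictor may err on $\epsilon|S|$ examples of $S$. For partial binary classes of VC dimension $d$, Proposition~\ref{prop:boost} gives such a scheme with $O(d\log(1/\epsilon))$ examples. This cannot be improved.

\begin{corollary}\label{cor:approx}
Let $0<\epsilon\le1/4$ and $m\ge d/(2\epsilon)$. Every $\epsilon$-approximate scheme for $\PC_d$ and samples of size $m$, with any finite side alphabet, uses at least
\[
\tfrac d2\,\tau\big(\lfloor1/(4\epsilon)\rfloor\big)=\Omega\big(d\log(1/\epsilon)\big)
\]
examples.
\end{corollary}

For online learnable classes there is a second upper bound, given by the Littlestone dimension. The better of the two bounds is always optimal in the worst case.

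\begin{corollary}\label{cor:ldim}
Let $1\le d\le L$ and $m\ge2d$. The maximum of $k(\HS,m)$ over partial binary classes of VC dimension at most $d$ and Littlestone dimension at most $L$ is
\[
\Theta\big(\min\{L,\ d\log(m/d)\}\big).
\]
\end{corollary}

Both corollaries are proved in Appendix~\ref{apx:cor}.

\section{Multiclass and List Compression}\label{sec:multi}

We now turn to total classes. There are two natural ways to remove the symbol $\star$. One gives each concept a private label \cite{DS14,Pab24}, and the other uses a single default label \cite{HMW24}. We treat them in turn.

\subsection{Classes of bounded DS dimension}

With infinitely many labels, neither lists nor randomness reduce the order of the number of examples.

\begin{theorem}\label{thm:multi}
For every $d\ge1$, there is a total class $\MC_d$ with countably many instances and labels and with $\DS(\MC_d)\le d$, such that for all $\ell\ge1$ and $m\ge d$,
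\[
k_\ell(\MC_d,m)\ \ge\ d\,\tau\big(\lfloor m/d\rfloor\big).
\]
The same bound holds for randomized schemes with any finite side alphabet.

Hence, for $m\ge2d$ and every $\ell\ge1$, the maximum of $k_\ell(\HS,m)$ over total classes with $\DS(\HS)\le d$ is $\Theta(d\log(m/d))$, with absolute constants.
\end{theorem}

Here a counting argument replaces Ramsey's theorem. We state it in a form that Section~\ref{sec:random} will reuse. It is an instance of the acyclic subgraph bound from index coding \cite{BBJK11}.

For a digraph $G=(V,E)$ and $t\in\Nats^V$, put
\[
e_v(t)=\big((v,t|_{N(v)}),\,t_v\big),\qquad S_t=\{e_v(t):v\in V\}.
\]
For a sequence $I$ of vertices, let $e_I(t)$ be the corresponding sequence of examples.

\begin{lemma}\label{lem:acyclic}
Fix an $\ell$-list reconstruction map $\rho$, a symbol $\sigma$, and a sequence $I$ of vertices. Let $U$ be an acyclic set of vertices, none of which is dominated by $I$. If $t$ is uniform on $\Y_q^V$, then
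\[
\Pr_t\big[\rho(e_I(t),\sigma)\text{ errs on no example of }S_t\big]\le(\ell/q)^{|U|}.
\]
\end{lemma}

\begin{proof}
List $U$ as $v_1,\dots,v_r$, so that every arc inside $U$ goes from a later vertex to an earlier one. Reveal $t$ outside $U$. This fixes $e_I(t)$, and hence the predictor.

Now reveal $t_{v_1},t_{v_2},\dots$ in order. Just before $t_{v_i}$ is revealed, $t$ is known on all of $N(v_i)$. So the instance of $e_{v_i}(t)$, and the list predicted there, are known. The label $t_{v_i}$ is still uniform on $\Y_q$, and lies in that list with conditional probability at most $\ell/q$. Multiplying over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $G$ range over the same digraphs as in the definition of $\PC_{d,q}$. The instances are the triples $(G,v,z)$ with $z\in\Nats^{N(v)}$. For each $G$ and $t\in\Nats^V$, introduce a private label $\langle G,t\rangle\notin\Nats$. Define the concept $g_{G,t}$ by
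\[
g_{G,t}(G,v,t|_{N(v)})=t_v\qquad(v\in V),
\]
and let it take the value $\langle G,t\rangle$ at every other instance. Let $\MC_d$ be the class of all these concepts.

Suppose that $\MC_d$ has a pseudo-cube on $n>d$ instances, so that $n\ge2$. Suppose that one of its vectors has a private label in coordinate $i$. A neighbour in a direction other than $i$ has the same private label. It thus comes from the same concept and is the same vector, which is impossible.

So all labels in the pseudo-cube are in $\Nats$, and all its instances belong to one digraph $G$. Properties (P1) and (P2) hold for labels in $\Nats$, and the proof of Lemma~\ref{lem:dim} gives a contradiction. Thus $\DS(\MC_d)\le d$.

For the lower bound, let $G$ consist of $d$ copies of a tournament on $M=\lfloor m/d\rfloor$ vertices with domination number $\tau(M)$. Identify $(v,z)$ with $(G,v,z)$. Every $S_t$ is then realizable and has at most $m$ examples.

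Let $k<d\,\tau(M)=\gamma(G)$. Every sequence $I$ of at most $k$ vertices leaves a vertex undominated, and there are at most $(|V|+1)^k$ such sequences. Fix $\rho$, and let $t$ be uniform on $\Y_q^V$. By Lemma~\ref{lem:acyclic} with $|U|=1$, some message is correct on $S_t$ with probability at most
\[
(|V|+1)^k\,|\Sigma|\,\ell/q .
\]
For large $q$, this is less than $1/2$, uniformly in $\rho$. If $\rho$ is random, averaging gives a fixed $t$ on which the scheme succeeds with probability less than $1/2$.

The upper bound follows from Lemma~\ref{lem:weak}(b) and Proposition~\ref{prop:boost} with lists of length one, because $k_\ell\le k_1$.
\end{proof}

In dimension one, tournaments are the only obstruction.

\begin{theorem}\label{thm:exact}
Let $m\ge1$ and $\ell\ge\log(m+1)$. The maximum of $k_\ell(\HS,m)$ over total classes with $\DS(\HS)\le1$ is exactly $\tau(m)$.
\end{theorem}

\begin{proof}
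Theorem~\ref{thm:multi} gives the lower bound. For the upper bound, we orient the one-inclusion graph of each pair of instances.

For each unordered pair $\{x,x'\}$ of distinct instances, form the bipartite graph with sides $\{x\}\times\Y$ and $\{x'\}\times\Y$. Join two examples if some concept realizes both. The edges of a cycle would form a two-dimensional pseudo-cube, so this graph is a forest. Fix a root in each of its trees.

Say that an example \emph{predicts} itself and its parent in each of these forests. An example then predicts at most one label at each instance. Let $\rho(T)(x)$ be the set of labels that the examples of $T$ predict at $x$, for $|T|\le\tau(m)$. This set has at most $\tau(m)\le\ell$ elements.

Any two examples of a realizable sample $S$ are adjacent in their forest, so exactly one of them predicts the other. This makes $S$ a tournament. If $|S|\le m$, it has a dominating set $T$ of size at most $\tau(m)$, and $\rho(T)$ is correct on $S$.
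\end{proof}

\subsection{List learnable classes with finitely many labels}

With $q$ labels, the longest nontrivial lists have length $q-1$. The next theorem shows that they are no better than lists of length two.

\begin{theorem}\label{thm:list}
For all $d\ge1$ and $q\ge3$, there is a total class $\LC_{d,q}$ with $q$ labels and $\DS_2(\LC_{d,q})\le d$, such that for all $2\le\ell\le q-1$ and $m\ge q^2d$,
\[
k_\ell(\LC_{d,q},m)=\Theta\big(d\log(m/d)\big),
\]
with absolute constants.

Consequently, fix $\ell\ge2$ and let $m\ge(\ell+1)^2d$. The maximum of $k_\ell(\HS,m)$ over total classes with $\DS_\ell(\HS)\le d$ is $\Theta_\ell(d\log(m/d))$, and $\ell+1$ labels suffice to attain this order.
\end{theorem}

\begin{proof}
Obtain $\LC_{d,q}$ from $\PC_{d,q}$ by replacing every $\star$ with $0$.

Let $B$ be a $2$-pseudo-cube of $\LC_{d,q}$, and let $B'$ be the set of its vectors with no zero entry. In each direction, a vector of $B$ has at least two neighbours, and at most one of them is zero in that coordinate. Starting from any vector and changing its zero entries one at a time, we see that $B'$ is nonempty. For the same reason, each vector of $B'$ has a neighbour in $B'$ in every direction.

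So $B'$ is a pseudo-cube. Its vectors have no zero entry, so they are also realized by $\PC_{d,q}$. By \eqref{eq:dim}, $\DS_2(\LC_{d,q})\le d$.

Every sample realizable by $\PC_{d,q}$ is realizable by $\LC_{d,q}$. Hence \eqref{eq:lower} gives
\[
k_\ell(\LC_{d,q},m)\ \ge\ k_{q-1}(\PC_{d,q},m)\ \ge\ d\,\tau\big(\lfloor m/qd\rfloor\big).
\]
Since $m/qd\ge\sqrt{m/d}$, this is $\Omega(d\log(m/d))$. In the other direction, $k_\ell\le k_2$, and $k_2(\LC_{d,q},m)=O(d\log(m/d))$ by Lemma~\ref{lem:weak}(b) and Proposition~\ref{prop:boost}.

For the last statement, take $q=\ell+1$ and use $\DS_\ell\le\DS_2$. The upper bound again follows from Lemma~\ref{lem:weak}(b) and Proposition~\ref{prop:boost}.
\end{proof}

\section{Trading Examples for Bits with Public Randomness}\label{sec:random}

Unlike Theorem~\ref{thm:multi}, Theorem~\ref{thm:partial} cannot extend to randomized schemes. Among $2^m$ shared random binary functions, one is correct on a given sample of size $m$ with probability at least $1-1/e$. So $m$ bits and no examples suffice.

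We now determine what smaller numbers of bits achieve. The order of the retained examples also carries information, and we want to count all of it. We therefore call a scheme \emph{unordered} if $\rho(T,\sigma)$ depends on $T$ only through the set of its entries.

\begin{theorem}\label{thm:tradeoff}
There are absolute constants $c,C>0$ such that the following holds for all integers $d\ge1$, $b\ge0$, and $m\ge C(b+d)$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Every randomized unordered scheme for $\PC_d$ and samples of size $m$ that uses $b$ bits retains at least $c\,d\log\frac{m}{b+d}$ examples.
\item If $b\ge d\log^2(m/d)$, then every partial binary class of VC dimension at most $d$ has such a scheme that retains at most $C\,d\log\frac{m}{b+d}$ examples.
\end{enumerate}
\end{theorem}

For example, $\Omega(d\log(m/d))$ examples are still needed when $b=d\,(m/d)^{0.99}$. The lower bound replaces each vertex of a tournament by a long transitive tournament. An undominated vertex then becomes a large acyclic set, to which Lemma~\ref{lem:acyclic} applies. The proof is in Appendix~\ref{apx:tradeoff}.

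\section{Remaining Gaps and Open Questions}

Our results do not decide the conjecture of Floyd and Warmuth \cite{FW95} that $O(d)$ examples suffice for total binary classes. As noted in Section~\ref{sec:partial}, the class $\PC_d$ has no total binary extension of finite VC dimension. A lower bound for total binary classes would need a different construction.

Theorem~\ref{thm:exact} gives the exact optimum for $d=1$ and long lists. In the other cases, we know the optimum only up to a constant factor. What is the leading constant for ordinary reconstruction, and are disjoint unions of tournaments extremal when $d>1$?

The proof of Theorem~\ref{thm:core} needs a domain of Ramsey size. The proof of Theorem~\ref{thm:tradeoff}(a) uses only exponentially many instances, but applies only when $b$ is smaller than $m$. For a given $b\ge m$, how small can the domain be if $\Omega(d\log(m/d))$ examples are to remain necessary? The hashing argument of Zhou, Rong, and Lin \cite{ZRL26} suggests that the doubly iterated logarithm of the domain size is the relevant quantity.

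\appendix

\section{Known Bounds for Sample Compression}\label{apx:known}

Theorem~\ref{thm:ahhm} rests on graphs whose chromatic number is far larger than their biclique partition number. Such graphs come from work on the Alon--Saks--Seymour problem \cite{Goo15,BBGJK21}. They yield a partial class of VC dimension $1$ on $m$ points that cannot be covered by fewer than $2^{(\log m)^{2-o(1)}}$ total functions. Counting messages then gives $k\log m+b\ge(\log m)^{2-o(1)}$. The multiclass bound of \cite{Pab24} and the list results of \cite{HMW24} build on this class.

The optimal separation for the Alon--Saks--Seymour problem \cite{Pab26b} removes the $o(1)$ from this argument. We therefore do not claim the bound $k+b=\Omega(\log m)$ for $d=1$ as new. No improvement of that separation can give a bound on $k$ alone, since $2^{O(d\log^2m)}$ total functions always suffice on $m$ points \cite{AHHM21}. Our lower bounds apply to $k$ alone, and the samples that witness them come from domains much larger than $m$.

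The closest result that tolerates arbitrary finite side information is due to Hanneke and Shaeiri \cite{HS26}. It shows that \emph{proper} schemes for total binary classes may need $2^{\Omega(d)}$ examples. Our reconstruction maps are unrestricted.

\section{Proofs of Lemma~\ref{lem:weak}(a) and Proposition~\ref{prop:boost}}\label{apx:boost}

\begin{proof}[Proof of Lemma~\ref{lem:weak}(a)]
For a finite $Z\subseteq\X$, let $\HS_Z\subseteq\{0,1\}^Z$ consist of the restrictions to $Z$ that contain no $\star$. This total class has VC dimension at most $d$. Join two of its members if they differ at exactly one point. By \cite{HLW94}, this graph has an orientation with all out-degrees at most $d$. Fix one for each $Z$.

Let $T$ be a realizable training sequence and $x$ a test instance. If $x$ occurs in $T$, predict its label. Otherwise, let $Z$ consist of $x$ and the instances of $T$. At most two members of $\HS_Z$ agree with $T$. If there are two, predict with the head of the edge between them. If there is one, predict with it, and if there is none, predict $0$. This rule depends only on the set of examples in $T$.

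Consider a realizable sequence of $n+1$ examples, and predict each one from the others. A repeated example causes no error. Every other prediction uses the same set $Z$, and each error corresponds to a different edge leaving the true labelling. So there are at most $d$ errors. By exchangeability, the error probability is at most $d/(n+1)$, which is less than $1/4$ for $n=4d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
For every distribution $P$ on $S$, some $T\in S^n$ makes $A(T)$ err with $P$-probability at most $1/(2\ell+2)$. By the minimax theorem, there is a distribution $Q$ on $S^n$ such that
\[
\Pr_{T\sim Q}[A(T)\text{ errs on }e]\le\frac1{2\ell+2}\qquad\text{for every }e\in S .
\]
Draw $T_1,\dots,T_r$ independently from $Q$. At an instance $x$, output every label that occurs in more than $r\ell/(\ell+1)$ of the lists $A(T_i)(x)$. The lists have at most $r\ell$ entries in total, so at most $\ell$ labels are output.

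This vote errs on $e$ only if at least $r/(\ell+1)$ of the $r$ predictors do. By Hoeffding's inequality, that has probability at most $\exp(-r/(2(\ell+1)^2))\le\eta$. So some choice of $T_1,\dots,T_r$ gives at most $\eta|S|$ errors.

For the last statement, take $\eta=d/m$. Send $T_1,\dots,T_r$, followed by the at most $d$ examples on which the vote errs. The reconstruction uses the given labels at these examples and the vote elsewhere. The sequence has length at most $nr+d=O_\ell(d\log(m/d))$.
\end{proof}

\section{Proof of Lemma~\ref{lem:tour}}\label{apx:tour}

Adding a vertex with no out-neighbours to a tournament does not decrease its domination number. So $\tau$ is nondecreasing.

In a tournament on $M$ vertices, some vertex leaves at most $(M-1)/2$ vertices undominated. Recursing on those vertices at least halves $M+1$ at each step. Hence $\tau(M)\le\log(M+1)$.

Now orient the complete graph on $M$ vertices uniformly at random, with $M$ large. Let $s=\lfloor\log M-2\log\log M\rfloor$, so that $2^{-s}\ge\log^2M/M$. The probability that some set of $s$ vertices dominates is at most
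\[
M^s(1-2^{-s})^{M-s}\le\exp\Big(\big(\ln2-1+\tfrac sM\big)\log^2M\Big)=o(1).
\]
Let $r=\lceil2\log M\rceil+2$. An acyclic set in a tournament is linearly ordered by the arcs. So the probability that some set of $r$ vertices is acyclic is at most
\[
M^r2^{-r(r-1)/2}\le2^{-r/2}=o(1).
\]
Thus some tournament has $\gamma>s$ and $a<r$, which gives the stated bounds for large $M$. \qed

\section{Proofs of Corollaries~\ref{cor:approx} and~\ref{cor:ldim}}\label{apx:cor}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $M=\lfloor1/(4\epsilon)\rfloor$. Let $G$ consist of $d$ copies of a tournament on $M$ vertices with domination number $\tau(M)$. Suppose that $k<d\,\tau(M)/2$, and take the sample $S$ from Theorem~\ref{thm:core}. It has $2dM\le m$ examples.

A sequence of at most $k$ examples has $\tau(M)$ or more entries in fewer than $d/2$ of the copies. Each of the remaining copies contains an undominated vertex. So every message gives more than $d/2$ errors on $S$, and $d/2=|S|/(4M)\ge\epsilon|S|$.
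\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldim}]
The Littlestone dimension of a partial binary class equals the optimal mistake bound of a deterministic online learner \cite{AHHM21}.

Given $S$, repeatedly feed such a learner an example of $S$ that it currently misclassifies. After at most $L$ steps, it is correct on $S$, and the sequence of examples determines its predictor. So $k(\HS,m)\le L$. Theorem~\ref{thm:partial} gives the other upper bound.

For the lower bound, we first show that $\PC_{G,2}$ has mistake bound at most $a(G)$. The learner records the coordinates of $t$ revealed by earlier examples, as in (P1). By (P2), it predicts correctly at every vertex whose coordinate it knows. If it errs at vertices $v_1,v_2,\dots$ in this order, then $v_j\notin N[v_i]$ whenever $i<j$. These vertices are therefore distinct and form an acyclic set.

Now let $M=\min\{\lfloor m/2d\rfloor,\lfloor2^{L/(3d)}\rfloor\}$. If $M\ge M_0$, let $G$ consist of $d$ copies of the tournament from Lemma~\ref{lem:tour}. Then $\alpha(G)=d$ and $a(G)\le3d\log M\le L$. Theorem~\ref{thm:core} gives
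\[
k(\PC_{G,2},m)\ge\tfrac d2\log M=\Omega\big(\min\{L,d\log(m/d)\}\big).
\]
If $M<M_0$, then $\min\{L,d\log(m/d)\}=O(d)$. In this case, take the digraph with $d$ vertices and no arcs, which has $\alpha=a=\gamma=d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{apx:tradeoff}

Put $u=m/(b+d)$ and $\beta=(b+d)/d\ge1$, so that $m=d\beta u$. We may assume that $u$ exceeds any fixed constant.

\paragraph{Part (a).}
Let $M=\lfloor\sqrt u\rfloor$ and $R=\lfloor m/(dM)\rfloor\ge\beta\sqrt u/2$. Take a tournament $D$ on $M$ vertices with domination number $\tau(M)$. Replace each vertex $v$ by a \emph{block} $\{v\}\times\{1,\dots,R\}$, with arcs
\[
(v,i)\to(v',j)\ \text{ if } v\to v' \text{ in } D,
\qquad (v,i)\to(v,j)\ \text{ if } i>j .
\]
The result is a tournament in which each block is acyclic. Let $G=(V,E)$ consist of $d$ copies of it. Then $\alpha(G)=d$ and $|V|\le m$.

Identify $(v,z)$ with the instance $(v,z,(0,1))$ of $\PC_{G,2}$. For each $t\in\{0,1\}^V$, the sample $S_t$ of Section~\ref{sec:multi} is then realizable by $\PC_d$.

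Let $k_0=d\,\tau(M)/2$, and consider a set $K\subseteq V$ with $|K|<k_0$. More than $d/2$ of the copies contain fewer than $\tau(M)$ vertices of $K$. In each such copy, the blocks that meet $K$ do not dominate $D$, so some block contains no dominated vertex. The union of one such block from each of these copies is acyclic and has more than $dR/2$ vertices.

There are at most $(em/k_0)^{k_0}$ sets $K$ with $|K|<k_0$. Fix an unordered reconstruction map with $b$ bits, and let $t$ be uniform on $\{0,1\}^V$. Let $p$ be the probability that some message with fewer than $k_0$ examples is correct on $S_t$. By Lemma~\ref{lem:acyclic},
\[
\log p\ \le\ b+k_0\log\frac{em}{k_0}-\frac{dR}2 .
\]
We have $b\le d\beta$ and $d/2\le k_0\le d\log u$. Moreover,
\[
\log\frac{em}{k_0}\le\log(2eu\beta)\le\beta\log(2eu).
\]
Hence, for large $u$,
\[
\log p\ \le\ d\beta\Big(1+\log^2(2eu)-\frac{\sqrt u}4\Big)\ <\ -1 .
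\]
This bound holds for every reconstruction map. Averaging over the public randomness gives a fixed $S_t$ on which the scheme succeeds with probability less than $1/2$. So at least $k_0=\Omega(d\log u)$ examples are needed.

\paragraph{Part (b).}
Apply Proposition~\ref{prop:boost} to the learner of Lemma~\ref{lem:weak}(a), with $\eta=u^{-2}$ and $r=\lceil16\ln u\rceil$. Break ties in the vote towards $0$. We obtain sets $T_1,\dots,T_r\subseteq S$, each of size at most $4d$, whose vote $g:\X\to\{0,1\}$ errs on at most $\eta m$ examples of $S$. Retain their union, which has at most $4dr=O(d\log u)$ elements.

Fix a linear order on all examples. Each $T_i$ is then one of at most $(er)^{4d}$ subsets of the union. So $\lceil4dr\log(er)\rceil$ bits describe all of them. Since $r=O(\log(m/d))$ and $m/d$ is large, this is at most $\frac d2\log^2(m/d)\le b/2$.

It remains to correct the errors of $g$. The public randomness consists of $2^{\lfloor b/2\rfloor}$ independent random subsets of $\X$, each containing every instance independently with probability $\eta$. The reconstruction flips $g$ on one of these sets, whose index is sent with the remaining bits.

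A given set works if, among the instances of $S$, it contains exactly those on which $g$ errs. Since $\eta\le1/2$, this has probability at least
\[
\eta^{\eta m}(1-\eta)^{(1-\eta)m}\ \ge\ 2^{-\eta m\log(e/\eta)} .
\]
As $b\ge d$, we have $m\le2ub$. So, for large $u$,
\[
\eta m\log(e/\eta)\ \le\ \frac{2b\log(eu^2)}{u}\ \le\ \lfloor b/2\rfloor .
\]
Therefore one of the sets works with probability at least $1-1/e>1/2$. \qed

\end{document}
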